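\documentclass{ws-ijmpd}
\usepackage{amsmath}

\begin{document}

\title{Sharp Limits on Higher Dimensional Dark Energy Models with Variable $\Lambda$ and $G$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study $(n+2)$ dimensional cosmology under Zeldovich's relation
$\Lambda\propto G^2$, with no decay law for $\Lambda$, no spatial symmetry
and no assumption of flatness. For any upper limit on the past values of
$G$, we find the exact maximum age of the Universe, and hence a necessary
and sufficient condition for a finite age to be unavoidable. For spatially
flat present data and $-\dot G/G\le\epsilon H$, the age is bounded if and
only if $\epsilon\le(n+1)(1+\omega)\Omega_m/2$. The same threshold decides
whether an accelerating Universe must once have decelerated. The power-law
model of Mukhopadhyay, Ghosh and Ray lies exactly on it. We also show that
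for every non-increasing $G(t)$ a single homogeneous solution is at once
the fastest expanding and the least dense of all solutions, and we find it
explicitly for $G\propto1/t$.
\end{abstract}

\section{Introduction}

Dirac's proposal~\cite{Dirac} that gravity weakens as the Universe ages
started a long line of work on a variable $G$, both
theoretical~\cite{BD} and observational~\cite{LLR,Bellinger}.
Zeldovich~\cite{Zeldovich} interpreted the cosmological term as the
gravitational self-energy of the vacuum, which gives $\Lambda\propto G^2$
for fixed particle masses. Once cosmic acceleration had been
found~\cite{Riess,Perlmutter}, this relation offered a way to connect dark
energy with a drift of $G$. Mukhopadhyay, Ghosh and Ray~\cite{MGR}
(hereafter MGR) combined it with the {\it ansatz} $\Lambda=3\alpha H^2$ in a
flat, isotropic $(n+2)$ dimensional Universe. They obtained a power-law
expansion with $G\propto1/t$, whose age can be adjusted through $\alpha$.
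Its deceleration parameter is constant, and its drift
$|\dot G/G|=1/t_0$ is about three thousand times the present lunar ranging
limit~\cite{LLR}.

Other work on variable $\Lambda$ also proceeds one law at a time. Overduin
and Cooperstock~\cite{OC} examined powers of $t$, $a$, $H$ and $q$, and
found closed models without a big bang. Recent studies fit chosen laws to
data~\cite{Avsajanishvili,Kotambkar}, while stellar ages have again become a
test of dark energy~\cite{Banik,Sousa}. The closest results that need no law
are of two kinds. Visser and Catto\"en~\cite{Visser,CV} bounded the lookback
time of Robertson--Walker (RW) models by energy conditions. For a flat
accelerating Universe these give no finite upper limit on the age, since
the strong condition fails and the null condition is too weak.
R\"as\"anen~\cite{Rasanen}, using an earlier local estimate, obtained
$Ht\le1$ for the averaged expansion of inhomogeneous dust, but with
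$\Lambda=0$.

Here we determine what {\it any} history of $G$ can achieve, in any
dimension and without symmetry. The homogeneous solutions with $\Lambda$ a
power of $a$ or $t$ that we use for comparison are of known
types~\cite{OC}. To our knowledge the optimal inequalities, the threshold
and the rigidity statement below are new. Section 2 gives the field
equations and the comparison solutions. Section 3 treats the age, the drift
of $G$, the deceleration parameter and the density of voids. Section 4
contains the conclusions.

\section{Field Equations and Their Solutions}

For $n\ge2$ we take
\begin{equation}
ds^2=dt^2-h_{ij}(t,x)\,dx^i dx^j,\qquad i,j=1,\dots,n+1, \tag{1}
\end{equation}
with $h_{ij}$ arbitrary. The matter is a comoving perfect fluid, and
\begin{equation}
R_{\mu\nu}-\tfrac12Rg_{\mu\nu}=8\pi G(t)\,T_{\mu\nu}+\Lambda(t)\,g_{\mu\nu}. \tag{2}
\end{equation}
For freely falling dust this form costs no generality locally where $G$
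varies. The momentum equation then makes $\Lambda$ constant in directions
orthogonal to the flow~\cite{DWW}, so the flow is geodesic and hypersurface
orthogonal. We use Zeldovich's relation in the form
\begin{equation}
\Lambda=KG^2,\qquad K=\text{constant}>0, \tag{3}
\end{equation}
with $G>0$ locally Lipschitz. The value of $K$ plays no role.

The fluid obeys $\rho\ge0$ and $p\ge\omega\rho$, where $\omega$ is a
constant such that
\[
s\equiv(n+1)(1+\omega)>2 .
\]
The choice $\omega=0$ thus covers dust together with radiation. Along a
flow line let $a\propto(\det h)^{1/(2n+2)}$, with present value $a_0=1$, and
let $H=\dot a/a$. Let $\sigma_{ij}$ be the trace-free part of
$\dot h_{ij}/2$. We put
\begin{equation}
\begin{gathered}
m=\frac{16\pi G\rho}{n(n+1)},\qquad \lambda=\frac{2\Lambda}{n(n+1)},\qquad E=m+\lambda,\\
\Sigma=\frac{\sigma_{ij}\sigma^{ij}}{n+1}\ge0,\qquad
\Pi=\frac{16\pi G\,(p-\omega\rho)}{n}\ge0 .
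\end{gathered} \tag{4}
\end{equation}
The Raychaudhuri equation~\cite{EvE} and the Bianchi identity for (2) become
\begin{equation}
\dot H+H^2=\lambda-\left(\tfrac s2-1\right)m-\Sigma-\tfrac12\Pi, \tag{5}
\end{equation}
\begin{equation}
\dot E=-H(sm+\Pi). \tag{6}
\end{equation}
Together they give
\begin{equation}
\frac{d}{dt}\left[a^2(H^2-E)\right]=-2a^2H\Sigma . \tag{7}
\end{equation}
Conversely, any solution of (5) and (6) with $\Sigma=\Pi=0$ defines an RW
solution of (2), with constant curvature $k=a^2(E-H^2)$.

As in MGR, matter exchanges energy with the vacuum. This cannot be avoided:
if $T_{\mu\nu}$ were conserved separately, (3) and (6) would give
$(8\pi\rho+2KG)\dot G=0$, and $G$ would be constant.

The {\it present data} of a flow line are $H_0>0$, $\Omega_m=m_0/H_0^2>0$
and $\Omega_\Lambda=\lambda_0/H_0^2>0$. We write
$\Omega=\Omega_m+\Omega_\Lambda$ and $u=-\ln a$, and call the data flat if
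$\Omega=1$. In this notation the MGR solution is
\begin{equation}
a\propto t^b,\qquad b=\frac{2}{s(1-\Omega_\Lambda)},\qquad G\propto\frac1t,
\qquad \Omega_\Lambda=\frac{6\alpha}{n(n+1)} . \tag{8}
\end{equation}
We need two further families of RW solutions, both with $\Pi=0$.

For the first, let $\Gamma(u)$ be any positive, locally Lipschitz function on
$[0,\infty)$ with $\Gamma(0)=1$, and let $L=\Omega_\Lambda\Gamma^2$. Writing
$y_+=\max(y,0)$, define ${\cal E}$ and $F$ by
\begin{equation}
\frac{d{\cal E}}{du}=s({\cal E}-L)_+,\qquad {\cal E}(0)=\Omega,\qquad
F={\cal E}+(1-\Omega)e^{2u}. \tag{9}
\end{equation}
The right hand side is Lipschitz in ${\cal E}$, so the solution is unique
and global. As long as $F>0$, the functions
\begin{equation}
H=H_0\sqrt F,\qquad m=H_0^2({\cal E}-L)_+,\qquad \lambda=H_0^2\min(L,{\cal E}) \tag{10}
\end{equation}
satisfy (6) and (7), and hence (5). They have the prescribed present data,
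and they obey $\rho\ge0$ and $G\le G_0\Gamma$.

For the second family, take $k=0$, $0<\Omega_\Lambda<1$ and
$G\propto t^{-\beta}$ with $0\le\beta<1$. The substitution
$y=a^{s/2}$, used in Ref.~\cite{OC}, turns (5) into
$\ddot y=s^2\lambda y/4$. With $\nu=1/[2(1-\beta)]$ and
$\zeta=s\nu\sqrt\lambda\,t$, the solution that starts at $t=0$ is
\begin{equation}
a^{s/2}\propto\sqrt t\,I_\nu(\zeta),\qquad
H=\sqrt\lambda\,\frac{I_{\nu-1}(\zeta)}{I_\nu(\zeta)}, \tag{11}
\end{equation}
where $I_\nu$ is the modified Bessel function. As $t\to0$ we have
$H\sim2/(st)$ and $m>0$. Since $\dot m\ge-sHm$, the density stays positive.
The ratio $I_\nu/I_{\nu-1}$ tends to $0$ as $\zeta\to0$ and to $1$ as
$\zeta\to\infty$. Hence every $\Omega_\Lambda\in(0,1)$ is reached, at an age
given by
\begin{equation}
H_0t_0={\cal D}(\beta)\equiv\frac{\zeta_0}{s\nu\sqrt{\Omega_\Lambda}},\qquad
\frac{I_\nu(\zeta_0)}{I_{\nu-1}(\zeta_0)}=\sqrt{\Omega_\Lambda}. \tag{12}
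\end{equation}
For $\beta=1$ we use (8) instead and set ${\cal D}(1)=2/[s(1-\Omega_\Lambda)]$.

Finally, we recall a standard comparison principle~\cite{Kamke}. Suppose that
\begin{equation}
\xi'\ge c_{11}\xi+c_{12}\eta,\qquad \eta'\ge c_{21}\xi+c_{22}\eta,\qquad
c_{12},c_{21}\ge0, \tag{13}
\end{equation}
with continuous coefficients. If $\xi$ and $\eta$ are non-negative initially,
they remain so. Indeed, the sum $\phi$ of their negative parts obeys
$\phi'\le C\phi$ almost everywhere on each compact interval, and it starts
from zero.

\section{Physical Features of the Solutions}

\subsection{Age of the Universe}

The {\it age} of a flow line is the length of the largest past interval of
$t$ on which it is regular. Its {\it present expansion phase} is the largest
interval ending today on which $H>0$. Suppose only that, during this phase,
\begin{equation}
G\le G_0\,\Gamma(u). \tag{14}
\end{equation}
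Then $\lambda\le H_0^2L$. Since also $m\ge0$, equation (6) gives
\[
\frac{dE}{du}\ge sm\ge s\,(E-H_0^2L)_+ .
\]
We compare this with (9). By (7), the quantity $a^2(H^2-E)$ is at least its
present value $H_0^2(1-\Omega)$ throughout the phase. Therefore
\begin{equation}
E\ge H_0^2\,{\cal E}(u),\qquad H^2\ge H_0^2\,F(u). \tag{15}
\end{equation}

If $F>0$ on $[0,\infty)$, then (15) prevents $H$ from vanishing at any
regular point. The expansion phase is then the whole past of the flow line.
Since $dt=-du/H$, the age is at most ${\cal T}/H_0$, where
\begin{equation}
{\cal T}=\int_0^\infty\frac{du}{\sqrt{F(u)}} . \tag{16}
\end{equation}
Solution (10) has exactly this age, whether or not the integral converges.

Suppose instead that $F$ has a first zero at $u_b$. There are two cases.
\begin{itemize}
\item If $F'(u_b)=0$, then $F\le C(u_b-u)^2$ near $u_b$, because $F'$ is
locally Lipschitz. Solution (10) needs an infinite time to reach $u_b$.
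\item If $F'(u_b)<0$, solution (10) reaches $H=0$ with $\ddot a>0$. Continue
it to the past with $G$ constant. Then $m\propto a^{-s}$ falls as $a$ grows,
so (5) keeps $0<\ddot a/a\le\lambda$. The solution is regular at all earlier
times.
\end{itemize}
In both cases we set ${\cal T}=\infty$. We have proved the following.

\medskip\noindent{\bf Result 1.} {\it Among all solutions with given present
data that obey (14), the largest age is ${\cal T}/H_0$, and an RW solution
attains it. A finite age is unavoidable if and only if $F>0$ on $[0,\infty)$
and the integral (16) converges.}
\medskip

For $\Gamma\equiv1$ and RW models this reduces to the classical
classification at constant $\Lambda$~\cite{FI}. Result 1 shows that no
shear, inhomogeneity, extra pressure or choice of decay law can improve on
(10). Equation (3) served only to convert (14) into a limit on $\Lambda$, so
any other monotone relation between $\Lambda$ and $G$ can be treated in the
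same way.

\subsection{Rate of change of $G$}

Let us first measure the drift against the expansion rate, and assume
$-\dot G/G\le\epsilon H$. This gives (14) with $\Gamma=e^{\epsilon u}$. While
the ratio $W={\cal E}/L$ exceeds $1$, it obeys the linear equation
\[
W'=(s-2\epsilon)W-s,\qquad
W'(0)=\frac{2\Omega}{\Omega_\Lambda}(\epsilon_c-\epsilon),
\]
where
\begin{equation}
\epsilon_c=\frac{s\,\Omega_m}{2\,\Omega}<\frac s2 . \tag{17}
\end{equation}
For $\epsilon\le\epsilon_c$, including negative $\epsilon$, the function $W$
never decreases. In that case
\begin{equation}
{\cal E}=Ae^{su}+Be^{2\epsilon u},\qquad
B=\frac{s\,\Omega_\Lambda}{s-2\epsilon},\qquad A=\Omega-B\ge0 . \tag{18}
\end{equation}
For $\epsilon>\epsilon_c$, the expression $(s-2\epsilon)W-s$ is negative both
at $W(0)$ and at $W=1$, and so everywhere between. Hence $W$ reaches $1$ at
a finite $u$, after which ${\cal E}$ is constant. If $\Omega\ge1$, then $F$
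is bounded above and ${\cal T}=\infty$. In each case solution (10) itself
respects the assumed limit on the drift.

Now let $\Omega=1$ and $\epsilon\le\epsilon_c$. The substitution
$v=e^{-(s-2\epsilon)u}$ turns (16) into Euler's integral:
\begin{equation}
{\cal T}(\epsilon)=\frac{1}{s-2\epsilon}\int_0^1\frac{v^{c-1}\,dv}{\sqrt{1-B(1-v)}}
=\frac2s\,{}_2F_1\!\left(\tfrac12,1;1+c;B\right), \tag{19}
\end{equation}
with $c=s/[2(s-2\epsilon)]$. At $\epsilon=\epsilon_c$ we have $A=0$ and
$a\propto t^{1/\epsilon_c}$, which is precisely (8). For
$0\le\epsilon<\epsilon_c$, the inequality $F\ge Ae^{su}+B$ gives the simpler
estimate
\begin{equation}
{\cal T}(\epsilon)\le\frac{2}{s\sqrt B}\,{\rm artanh}\sqrt B . \tag{20}
\end{equation}

There is also a lower bound for flat RW models with $\Pi=0$, followed back
to $a=0$. If $\dot G/G\le\epsilon H$, then
$\lambda\ge\lambda_0e^{-2\epsilon u}$. The linear equation
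$dE/du=s(E-\lambda)$ then bounds $H^2=E$ from above by $H_0^2$ times (18),
with $\epsilon$ replaced by $-\epsilon$. So the age is at least
${\cal T}(-\epsilon)/H_0$. The laws $G\propto a^{-\epsilon'}$ with
$|\epsilon'|\le\epsilon$ give all intermediate ages.

\medskip\noindent{\bf Result 2.} {\it For flat data and
$-\dot G/G\le\epsilon H$, the age is bounded if and only if
$\epsilon\le\epsilon_c=s\Omega_m/2$. The largest value of $H_0t_0$ is then
(19), and at the threshold it is attained by the MGR solution. For flat RW
models with $p=\omega\rho$ and $|\dot G/G|\le\epsilon H$,
$0\le\epsilon\le\epsilon_c$, the possible values of $H_0t_0$ are exactly
$[{\cal T}(-\epsilon),{\cal T}(\epsilon)]$.}
\medskip

One may instead follow Dirac and measure the drift against the age. Let a
flow line be regular on $(0,t_0]$, with $\Omega\ge1$ and $\Omega_\Lambda<1$.
Assume that, for some $0\le\beta\le1$,
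\begin{equation}
G(t)\le G_0\,(t_0/t)^\beta , \tag{21}
\end{equation}
as is the case when $-\dot G/G\le\beta/t$. Let bars denote solution (11), or
(8) if $\beta=1$, with the same $H_0$ and $\Omega_\Lambda$. Its age is
$T={\cal D}(\beta)/H_0$.

Suppose that $t_0>T$, and compare the two solutions at equal lookback time
$r\in[0,T)$. By (21),
\[
\lambda\le\lambda_0(1-r/t_0)^{-2\beta}\le\lambda_0(1-r/T)^{-2\beta}=\bar\lambda .
\]
Put $\xi=H-\bar H$ and $\eta=E-\bar E$, so that $m-\bar m\ge\eta$. Since
$\bar H>0$, equations (5) and (6) give
\[
\frac{d\xi}{dr}\ge(H+\bar H)\,\xi+\left(\tfrac s2-1\right)\eta,\qquad
\frac{d\eta}{dr}\ge(sm+\Pi)\,\xi+s\bar H\eta .
\]
This is of the form (13), with $\xi(0)=0$ and $\eta(0)=(\Omega-1)H_0^2\ge0$.
Hence $H\ge\bar H$, and $\bar H\to\infty$ as $r\to T$. This contradicts
regularity at the time $t_0-T>0$. The argument applies to every root
$\zeta_0$ of (12), and each root gives a solution obeying (21), so the root
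is unique.

\medskip\noindent{\bf Result 3.} {\it If $\Omega\ge1$, $\Omega_\Lambda<1$ and
(21) holds, then $H_0t_0\le{\cal D}(\beta)$. Equality is attained for flat
data. The bound is the flat $\Lambda$CDM age at $\beta=0$ and the MGR age at
$\beta=1$.}
\medskip

As an illustration, take $\omega=0$, $\Omega_m=0.3$ and
$\Omega_\Lambda=0.7$. In four dimensions $\epsilon_c=0.45$,
${\cal T}(0)=0.964$ and ${\cal T}(\epsilon_c)=2.22$, while (20) gives
${\cal T}(0.1)<1.014$. An age of $13.8$ Gyr~\cite{Banik} with
$H_0=73$ km\,s$^{-1}$Mpc$^{-1}$ means $H_0t_0=1.03$. Whatever the decay law,
this requires $-\dot G/G>0.1H$ at some epoch. Lunar ranging gives
$\dot G/G=(-5.0\pm9.6)\times10^{-15}$ yr$^{-1}$ today~\cite{LLR}, that is,
$|\dot G/G|\lesssim3\times10^{-4}H_0$. An asteroseismic fit covering about
$11$ Gyr gives $\beta=0.017\pm0.035$~\cite{Bellinger}, and even $\beta=0.1$
yields only ${\cal D}\approx1.007$. For every $n\ge3$, equation (20) shows
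that reaching $H_0t_0=0.96$ requires $\epsilon>0.44$.

Both measurements assume conserved stellar and planetary masses. They apply
here if the energy exchange is confined to dark matter.

\subsection{Calculation of the deceleration parameter}

Let $q=-\ddot a/(aH^2)$ along a flow line. Suppose that
$2\Omega_\Lambda>(s-2)\Omega_m$, which for a barotropic RW model means
acceleration today. This condition is equivalent to $\epsilon_c<1$. If
$-\dot G/G\le\epsilon H$, then (5) and (15) give
\begin{equation}
qH^2\ge\left(\tfrac s2-1\right)E-\tfrac s2\lambda
\ge H_0^2L\left[\left(\tfrac s2-1\right)W-\tfrac s2\right], \tag{22}
\end{equation}
with equality for solution (10) when $\epsilon\le\epsilon_c$.

For $\epsilon<\epsilon_c$, equation (18) shows that
$W=(B+Ae^{(s-2\epsilon)u})/\Omega_\Lambda$ grows without limit. It passes the
value $s/(s-2)$ when $1/a=Z(\epsilon)$, where
\begin{equation}
Z(\epsilon)=\left[\frac{s\,(1-\epsilon)\,\Omega_\Lambda}
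{(s-2)\,(\epsilon_c-\epsilon)\,\Omega}\right]^{1/(s-2\epsilon)} . \tag{23}
\end{equation}
For $\epsilon\ge\epsilon_c$, the RW solution with $G\propto a^{-\epsilon_c}$
is allowed. It has $W$ constant and never decelerates.

Consider in particular a flat RW model with $\Pi=0$ and
$|\dot G/G|\le\epsilon H$, where $\epsilon<\epsilon_c$. Reversing the
inequalities as in Section 3.2 gives $q<0$ for $1/a<Z(-\epsilon)$. Moreover,
$w=E/\lambda$ obeys $dw/du=(s-2g)w-s$, with $g=-\dot G/(GH)\le\epsilon<1$.
At $q=0$ we have $w=s/(s-2)$, and there $dw/du=2s(1-g)/(s-2)>0$. So $q$ can
cross zero in one direction only.

\medskip\noindent{\bf Result 4.} {\it Let $2\Omega_\Lambda>(s-2)\Omega_m$ and
$-\dot G/G\le\epsilon H$. If $\epsilon<\epsilon_c$, every solution
decelerates wherever $1/a>Z(\epsilon)$ in its present expansion phase, and
$Z(\epsilon)$ cannot be lowered. If $\epsilon\ge\epsilon_c$, there need be no
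deceleration at all. Flat RW models with $p=\omega\rho$ and
$|\dot G/G|\le\epsilon H$, $\epsilon<\epsilon_c$, have exactly one past
transition. Its redshift obeys the sharp limits
$Z(-\epsilon)\le1+z_t\le Z(\epsilon)$.}
\medskip

For the four dimensional data used above and $\epsilon=0.1$, these limits are
$z_t\approx0.57$ and $z_t\approx0.83$.

\subsection{Expansion rate and density of voids}

So far the present density has been given. We now leave it free and fix the
history of $G$ instead. This leads to bounds that survive spatial averaging.
Let $\Pi=0$, and let $G$ be continuously differentiable and non-increasing on
$(0,t_0]$. We consider all flow lines, of all solutions with this
$\Lambda(t)$, that are regular on $(0,t_0]$.

On the interval $t/2<t'\le t$, equation (5) gives
$\dot H\le\lambda(t/2)-H^2$. The function $(t'-t/2)^{-1}+\sqrt{\lambda(t/2)}$
obeys the opposite inequality and is infinite at $t'=t/2$. Hence every
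solution defined on $[t/2,t]$ satisfies
\begin{equation}
H(t)\le U(t)\equiv\frac2t+\sqrt{\lambda(t/2)} . \tag{24}
\end{equation}

For $0<\delta<t_0$, let $(H_\delta,m_\delta)$ solve (5) and (6) with
$\Sigma=0$, $H_\delta(\delta)=U(\delta)$ and $m_\delta(\delta)=0$. Since
$\dot\lambda\le0$, we have $m_\delta\ge0$ for $t\ge\delta$. By (7),
$H_\delta^2>m_\delta+\lambda$, so $H_\delta$ stays positive. It is bounded
above by (5). The solution therefore exists up to $t_0$.

For any flow line of our class, the differences $\xi=H_\delta-H$ and
$\eta=m-m_\delta$ obey
\begin{equation}
\dot\xi=-(H+H_\delta)\,\xi+\left(\tfrac s2-1\right)\eta+\Sigma,\qquad
\dot\eta=s\,m_\delta\,\xi-sH\eta . \tag{25}
\end{equation}
Both are non-negative at $t=\delta$, by (24) and $m\ge0$. By (13) they remain
so.

For $t\ge2\delta$ we have $0\le m_\delta\le H_\delta^2\le U^2$, which also
bounds the derivatives on compact intervals. By the Arzel\`a--Ascoli theorem,
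a subsequence with $\delta\to0$ converges locally uniformly on $(0,t_0]$. The
limit is an RW solution $(H_v,m_v)$ with $m_v\ge0$ and $k\le0$, and
\begin{equation}
H(t,x)\le H_v(t),\qquad m(t,x)\ge m_v(t). \tag{26}
\end{equation}
This solution belongs to our class, so (26) determines it uniquely.

Now let $\dot G<0$. Then $m_v>0$, because at a zero we would have
$\dot m_v=-\dot\lambda>0$, making $m_v$ negative just before. Equation (25)
also holds with $(H_v,m_v)$ in place of $(H_\delta,m_\delta)$. After
multiplication by integrating factors, $\xi$ and $\eta$ are non-negative and
non-decreasing. If either vanishes at a time $t_1$, it therefore vanishes on
all of $(0,t_1]$. Equation (25) then forces $\xi=\eta=\Sigma=0$ there.

\medskip\noindent{\bf Result 5.} {\it For each non-increasing $G(t)$, one RW
solution is both the fastest expanding and the least dense of all solutions
with $p=\omega\rho$ and the same $\Lambda(t)$. The bounds (26) hold pointwise,
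and hence for all volume averages. If $\dot G<0$ and an average attains
either bound, then the averaged region has been shear-free, with $H=H_v$ and
$m=m_v$, at all earlier times.}
\medskip

For $\Lambda=0$ the same construction gives $H_v=1/t$ and $m_v=0$, which is
R\"as\"anen's bound~\cite{Rasanen}. When $\Lambda$ decays, the matter it
creates puts a positive floor under the density of every void.

For Dirac's law the extremal solution can be found exactly. Write
$\lambda=\kappa/t^2$, $X=Ht$, $M=mt^2$ and $\tau=\ln t$. Equations (5) and (6)
become
\begin{equation}
\frac{dX}{d\tau}=X-X^2+\kappa-\left(\tfrac s2-1\right)M-\Sigma t^2,\qquad
\frac{dM}{d\tau}=2\kappa-(sX-2)M . \tag{27}
\end{equation}
Let $\chi=\max(1,\sup X)$, which is finite by (24), and let
$M_\chi=2\kappa/(s\chi-2)$. The second equation shows that
$(M-M_\chi)e^{(s\chi-2)\tau}$ is non-decreasing. Since $M\ge0$, its limit as
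$\tau\to-\infty$ is non-negative, and so $M\ge M_\chi$. The first equation
then gives
\[
\frac{dX}{d\tau}\le X-X^2+C,\qquad C=\frac{s\kappa\,(\chi-1)}{s\chi-2}.
\]
If $X$ took a value $X_1\ge1$ with $X_1^2-X_1>C$, it would grow without
bound towards the past, contrary to (24). So if $\chi>1$, then
$\chi^2-\chi\le C$, that is, $\chi(s\chi-2)\le s\kappa$. Let $b$ be the
positive root of $b(sb-2)=s\kappa$. This is the exponent in (8), where
$\kappa=\Omega_\Lambda b^2$. We conclude that
\begin{equation}
Ht\le X_*\equiv\max(1,b),\qquad \frac m\lambda\ge\frac{2}{sX_*-2}. \tag{28}
\end{equation}

For $b\ge1$ both bounds are attained by the MGR solution. For $b<1$ they are
attained by the open RW solution with $a\propto t$ and $M=2\kappa/(s-2)$, as
(27) confirms. Thus an accelerating MGR solution is the extremal solution of
Result 5, and no region can be underdense relative to it.

If $X>1$, then (28) gives $X(sX-2)\le s\kappa=s\Omega_\Lambda X^2$. For
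$\Omega_\Lambda<1$ it follows that
\begin{equation}
H_0t_0\le\max\left\{1,\ \frac{2}{s(1-\Omega_\Lambda)}\right\}, \tag{29}
\end{equation}
whatever the density and curvature. Here $H_0$ may be a local or a
volume-averaged rate, with $\Omega_\Lambda=\lambda_0/H_0^2$.

For dust in four dimensions, $H_0t_0=0.96$ and $\Omega_\Lambda=0.7$ give
$b\approx1.20$. Equation (28) then demands $\Omega_m\gtrsim0.87$. So no
inhomogeneous dust solution reconciles $G\propto1/t$ and Zeldovich's relation
with these values and a mean $\Omega_m\approx0.3$. This argument uses no
measurement of $\dot G$.

\section{Conclusions}

MGR obtained the age, the drift of $G$ and the deceleration parameter for one
law $\Lambda(H)$ in a flat isotropic Universe. We have removed the law, the
flatness and the symmetry, and have found the optimal relations among these
quantities in every dimension. The results are as follows.

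(i) The largest age compatible with any upper limit on the past values of $G$
is given by (16). For limits on the drift, the sharp bounds take the closed
forms (19) and (12).

(ii) The critical drift is $\epsilon_c=s\Omega_m/(2\Omega)$. For flat data it
separates bounded from unbounded ages. For accelerating data it decides
whether an earlier deceleration is forced, and (23) locates the transition.
The MGR solution is the borderline case of both statements.

(iii) Every non-increasing history of $G$ has a single fastest and least dense
solution. This extends the bound $Ht\le1$ to a decaying vacuum and adds a
lower bound on the density. For $G\propto1/t$ the bounds are (28).

These results concern the phenomenological equations (2), with a single
comoving fluid free of caustics. For $n>2$, $H$ is the mean expansion rate of
all $n+1$ spatial directions. In a compactified model it must be related
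separately to the observed Hubble rate. The numbers quoted are evaluations of
the formulae at representative parameter values, not fits to data.

\begin{thebibliography}{00}
\bibitem{Dirac} P. A. M. Dirac, {\it Nature} {\bf 139} (1937) 323.
\bibitem{BD} C. Brans and R. H. Dicke, {\it Phys. Rev.} {\bf 124} (1961) 925.
\bibitem{LLR} L. Biskupek, J. M\"uller and J.-M. Torre, {\it Universe} {\bf 7} (2021) 34, arXiv:2012.12032.
\bibitem{Bellinger} E. P. Bellinger and J. Christensen-Dalsgaard, arXiv:1909.06378.
\bibitem{Zeldovich} Ya. B. Zeldovich, {\it Sov. Phys. Usp.} {\bf 11} (1968) 381.
\bibitem{Riess} A. G. Riess {\it et al.}, {\it Astron. J.} {\bf 116} (1998) 1009.
\bibitem{Perlmutter} S. Perlmutter {\it et al.}, {\it Astrophys. J.} {\bf 517} (1999) 565.
\bibitem{MGR} U. Mukhopadhyay, P. P. Ghosh and S. Ray, arXiv:1001.0475.
\bibitem{OC} J. M. Overduin and F. I. Cooperstock, {\it Phys. Rev. D} {\bf 58} (1998) 043506, astro-ph/9805260.
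\bibitem{Avsajanishvili} O. Avsajanishvili, arXiv:2603.03468.
\bibitem{Kotambkar} S. Kotambkar, G. K. Goswami, R. Kelkar and G. P. Singh, arXiv:2609.00030.
\bibitem{Banik} I. Banik, T. Kudakolawa Kaluarachchige, S. Cookson and H. Desmond, arXiv:2607.00764.
\bibitem{Sousa} A. Sousa-Neto, S. J. Landau and J. Alcaniz, arXiv:2610.27209.
\bibitem{Visser} M. Visser, {\it Phys. Rev. D} {\bf 56} (1997) 7578.
\bibitem{CV} C. Catto\"en and M. Visser, {\it Class. Quantum Grav.} {\bf 25} (2008) 165013, arXiv:0712.1619.
\bibitem{Rasanen} S. R\"as\"anen, {\it Class. Quantum Grav.} {\bf 23} (2006) 1823, astro-ph/0504005.
\bibitem{DWW} J. De-Santiago, D. Wands and Y. Wang, arXiv:1209.0563.
\bibitem{EvE} G. F. R. Ellis and H. van Elst, gr-qc/9812046.
\bibitem{Kamke} E. Kamke, {\it Acta Math.} {\bf 58} (1932) 57.
\bibitem{FI} J. E. Felten and R. Isaacman, {\it Rev. Mod. Phys.} {\bf 58} (1986) 689.
\end{thebibliography}

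\end{document}
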